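\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bB}{\mathbb{B}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\p}{\partial}
\newcommand{\dv}{\nabla\cdot}
\newcommand{\sg}{\cdot\nabla}
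\newcommand{\uU}{\underline{U}}
\newcommand{\nt}[1]{{\vert\kern-0.25ex\vert\kern-0.25ex\vert #1 \vert\kern-0.25ex\vert\kern-0.25ex\vert}}

\title[A short construction of analytic current-vortex sheets]{A short construction of analytic current-vortex sheets in incompressible magnetohydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Pierre's theorem on the local existence and uniqueness of analytic current-vortex sheets in ideal incompressible magnetohydrodynamics, in the original function spaces and with all the original bounds. The pressure is a Neumann series built on one fixed orthogonal projector, and the solution is obtained by Picard iteration. No elliptic regularity theorem, commutator estimate or abstract Cauchy-Kowalevskaya theorem is used.
\end{abstract}

\maketitle

\section{Introduction}

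\subsection{Motivation}

Consider an ideal incompressible plasma filling the slab $\Omega:=\bT^2\times(-1,1)$, where $\bT=\bR/\bZ$, and write $x=(x',x_3)$. A current-vortex sheet is a moving surface $\{x_3=f(t,x')\}$ across which the velocity $V$ and the magnetic field $H$ have tangential jumps. On both sides of the sheet, these fields and the total pressure $q$ obey
\begin{equation}\label{mhd}
\p_tV+(V\sg)V-(H\sg)H+\nabla q=0,\qquad \p_tH=\nabla\times(V\times H),\qquad \dv V=\dv H=0.
\end{equation}
Denote by $w^\pm$ the restrictions of a function $w$ to the upper and lower sides, and by $[w]$ its jump. With $N:=(-\p_1f,-\p_2f,1)$, the boundary conditions are
\begin{equation}\label{mhd-bc}
\p_tf=V^\pm\cdot N,\quad H^\pm\cdot N=0,\quad [q]=0\quad\text{on the sheet},\qquad V_3=H_3=0\quad\text{on }\Gamma_\pm:=\bT^2\times\{\pm1\}.
\end{equation}

Pierre \cite{Pie} proved that this problem has a unique local solution for analytic data with a small front $f$, without any stability condition. Our purpose is to reduce the proof of his theorem to a few elementary estimates.

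\subsection{Background}

In Sobolev spaces, the problem requires a magnetic field strong enough to suppress the Kelvin-Helmholtz instability. Under conditions of this kind, Coulombel, Morando, Secchi and Trebeschi \cite{CMST} obtained \textit{a priori} estimates, and Sun, Wang and Zhang \cite{SWZ} proved well-posedness; see also Liu and Xin \cite{LX}. These results leave out the unstable configurations. For the Euler equations, analytic vortex sheets were constructed by Sulem, Sulem, Bardos and Frisch \cite{SSBF}.

The only proof of Pierre's theorem that we know of is the original one, which has two long parts. The first is an analytic estimate for the variable-coefficient transmission problem solved by the pressure. It starts from Sobolev elliptic regularity and goes through commutators of all orders. The second is an adaptation of the fixed-point scheme of Baouendi and Goulaouic \cite{BG} to equations that contain two derivatives of the front. It requires further transmission problems, for the time derivative of the pressure and for the difference of two pressures. We replace both parts.

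We keep from \cite{Pie} the unknowns, the lifting of the front and the function spaces, which go back to Sedenko \cite{Sed}. The product, trace and lifting estimates below are also found in \cite{Pie}, and we reprove them. So is the idea of absorbing normal derivatives by a small weight. Our other tools have precedents as well. Sammartino and Caflisch \cite{SC} used the Leray projector on analytic spaces to solve the Euler equations in a half-space. Expanding a flattened elliptic problem around the flat one is the method of Nicholls and Reitich \cite{NR}, applied in analytic spaces by Berti, Maspero and Ventura \cite{BMV}. Picard iteration in an $L^\infty_t\cap L^1_t$ norm with a linearly decreasing radius is used by Kukavica, O\.za\'nski and Sammartino \cite{KOS} for the Euler equations in a fixed domain; see also the generator functions of Grenier and Nguyen \cite{GN}, and \cite{KTX} for a fluid-structure problem. What we add is the reduction of the sheet problem, in Section \ref{sec-sketch}, to a first-order equation involving a single constant-coefficient projector, and the direct bound on this projector in Section \ref{sec-pressure}.

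\subsection{The problem on a fixed domain}

Set $\Omega^+:=\bT^2\times(0,1)$, $\Omega^-:=\bT^2\times(-1,0)$, $\Omega^*:=\Omega^+\cup\Omega^-$ and $\Gamma:=\bT^2\times\{0\}$. A pair $(w^+,w^-)$ is viewed as one function on $\Omega^*$, and its derivatives are taken in $\Omega^*$. As in \cite{Pie}, the front is lifted to
\begin{equation}\label{lift}
\psi=Ef:=(1-x_3^2)\,\varphi(x_3|D|)f,\qquad \varphi(s):=\frac{\sin s}{s},
\end{equation}
where $|D|$ multiplies the Fourier coefficient $\hat f(\xi)$, $\xi\in\bZ^2$, by $|\xi|$. Note that $Ef=f$ on $\Gamma$ and $Ef=0$ on $\Gamma_\pm$. Let $\Psi:=(x',x_3+\psi)$, $J:=1+\p_3\psi$ and
\[
S:=\begin{pmatrix}J&0&0\\0&J&0\\-\p_1\psi&-\p_2\psi&1\end{pmatrix},\qquad
M:=\frac{SS^T}{J}=\begin{pmatrix}J&0&-\p_1\psi\\0&J&-\p_2\psi\\-\p_1\psi&-\p_2\psi&\frac{1+(\p_1\psi)^2+(\p_2\psi)^2}{J}\end{pmatrix}.
\]
The unknowns are $u:=S\,(V\circ\Psi)$, $b:=S\,(H\circ\Psi)$, $Q:=q\circ\Psi$ and $f$. Problem \eqref{mhd}, \eqref{mhd-bc} turns into the equations
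\begin{equation}\label{syst}
\p_tu+M\nabla Q=\cN,\quad \p_tb=\cK\quad\text{in }\Omega^*,\qquad\quad \p_tf=u_3^+,\quad [Q]=0\quad\text{on }\Gamma,
\end{equation}
and the linear constraints
\begin{subequations}\label{con}
\begin{align}
&\dv u=0\ \text{ in }\Omega^*, && [u_3]=0\ \text{ on }\Gamma, && u_3=0\ \text{ on }\Gamma_\pm,\label{con-u}\\
&\dv b=0\ \text{ in }\Omega^*, && b_3^\pm=0\ \text{ on }\Gamma, && b_3=0\ \text{ on }\Gamma_\pm.\label{con-b}
\end{align}
\end{subequations}
Here, with $\theta:=E(u_3^+|_\Gamma)$ and summation over $k\in\{1,2,3\}$,
\begin{equation}\label{NK}
\begin{aligned}
\cN&:=\frac{(b\sg)b-(u\sg)u}{J}+\frac{u_k(\p_kS)u-b_k(\p_kS)b}{J^2}-\nabla\times\Big(\frac{\theta e_3}{J}\times u\Big),\\
\cK&:=\nabla\times\Big(\frac{u-\theta e_3}{J}\times b\Big).
\end{aligned}
\end{equation}
This is the system of \cite[\S1.4]{Pie} in vector form. To recover the components displayed there, note that $\theta=\p_t\psi$ for a solution, and expand the curls by $\nabla\times(v\times w)=\p_k(v\,w_k-v_k\,w)$, using $\dv u=\dv b=0$. The transmission problem for $Q$ in \cite{Pie} consists of $[Q]=0$ and of the divergence and normal traces of the first equation in \eqref{syst}, so it imposes nothing more.

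\subsection{The analytic spaces}

Throughout, $0<\rho\le1$ and $0<\sigma\le\frac14$. The letter $C$ denotes constants that depend at most on the Sobolev index $r$, and never on $\rho$ or $\sigma$. We write $H^r$ for $H^r(\Omega^*)$, with its Hilbert norm for both scalar and vector functions, and $\|f\|_{H^s(\bT^2)}^2:=\sum_\xi\langle\xi\rangle^{2s}|\hat f(\xi)|^2$ with $\langle\xi\rangle^2:=1+|\xi|^2$.

\begin{definition}
For $r\in\bN$ and $s\ge0$, the spaces $B_{\rho,r,\sigma}\subset H^\infty(\Omega^*)$ and $B_{\rho,s}(\bT^2)\subset H^\infty(\bT^2)$ are defined by the finiteness of the norms
\begin{align*}
\|w\|_{\rho,r,\sigma}&:=\sum_{n,k\ge0}\frac{\rho^n}{n!}\,\sigma^k\,|w|^r_{n,k},\qquad\text{where}\quad |w|^r_{n,k}:=\max_{|\alpha|=n,\ \alpha_3\le k}\|\p^\alpha w\|_{H^r},\\
\|f\|_{\rho,s}&:=\sum_{n\ge0}\frac{\rho^n}{n!}\max_{|\alpha'|=n}\|\p^{\alpha'}f\|_{H^s(\bT^2)}.
\end{align*}
We let $Y^r_\rho$ be the space of triples $U=(u,b,f)$ with norm $\|U\|_{Y^r_\rho}:=\|u\|_{\rho,r,\sigma}+\|b\|_{\rho,r,\sigma}+\|f\|_{\rho,r+\frac12}$.
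\end{definition}

The norms increase with $\rho$ and $r$. The spaces are complete: a Cauchy sequence converges in every Sobolev space, and then in norm by Fatou's lemma. In \cite{Pie} the norms of $w^+$ and $w^-$ are added, which gives a quantity between $\|w\|_{\rho,r,\sigma}$ and $2\|w\|_{\rho,r,\sigma}$.

\begin{lemma}\label{lem-spaces}
The following estimates hold, with $r\ge1$ for the trace and $r\ge2$ for the product:
\begin{gather}
\|\p_jw\|_{\rho,r,\sigma}\le\|w\|_{\rho,r+1,\sigma},\qquad \|w^\pm|_\Gamma\|_{\rho,r-\frac12}\le C\|w\|_{\rho,r,\sigma},\label{trace}\\
\|vw\|_{\rho,r,\sigma}\le C\|v\|_{\rho,r,\sigma}\|w\|_{\rho,r,\sigma},\label{prod}\\
\int_0^\rho\|U\|_{Y^{r+1}_\lambda}\,d\lambda\le\frac4\sigma\,\|U\|_{Y^r_\rho}.\label{cauchy}
\end{gather}
In particular, $Y^r_\rho$ embeds continuously in $Y^{r+1}_\lambda$ for $\lambda<\rho$.
\end{lemma}

\begin{proof}
The estimates \eqref{trace} hold term by term, the second one by the trace theorem and the terms $k=0$.

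Since $H^r$ is an algebra and $\sum_{\beta\le\alpha,\,|\beta|=p}\binom\alpha\beta=\binom{|\alpha|}p$, the Leibniz rule gives
\[
|vw|^r_{n,k}\le C\sum_{p=0}^n\sum_{j=0}^k\binom np\,|v|^r_{p,j}\,|w|^r_{n-p,k-j}.
\]
After multiplication by $\rho^n\sigma^k/n!$, the right-hand side is a Cauchy product in $(n,k)$. This proves \eqref{prod}.

Finally, $|w|^{r+1}_{n,k}\le|w|^r_{n,k}+3|w|^r_{n+1,k+1}$, so that
\[
\int_0^\rho\|w\|_{\lambda,r+1,\sigma}\,d\lambda\le\sum_{n,k}\frac{\rho^{n+1}\sigma^k}{(n+1)!}\big(|w|^r_{n,k}+3|w|^r_{n+1,k+1}\big)\le\Big(1+\frac3\sigma\Big)\|w\|_{\rho,r,\sigma}.
\]
The same computation without the index $k$ gives $\int_0^\rho\|f\|_{\lambda,s+1}\,d\lambda\le3\|f\|_{\rho,s}$, whence \eqref{cauchy}. The embedding follows because the integrand increases with $\lambda$.
\end{proof}

\subsection{Main theorem}

\begin{thm}\label{main}
There are a numerical constant $\eta_1>0$ and, for each $R>0$, constants $c(R),C(R)>0$ with the following property. Fix $\rho_0\in(0,1]$ and $\sigma\in(0,\frac14]$, and set $a:=c(R)\,\sigma$ and $I_\rho:=[0,a(\rho_0-\rho))$. Let $U_0=(u_0,b_0,f_0)\in Y^3_{\rho_0}$ satisfy \eqref{con} and
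\[
\|u_0\|_{\rho_0,3,\sigma}+\|b_0\|_{\rho_0,3,\sigma}<R,\qquad\|f_0\|_{\rho_0,\frac72}<\eta_1.
\]
Then \eqref{syst}, \eqref{con} has a solution $(u,b,Q,f)$ on $[0,a\rho_0)$, with datum $U_0$ and $\int_\Omega Q\,dx=0$, such that for all $\rho\in(0,\rho_0)$ and $t\in I_\rho$,
\begin{gather}
u,\,b,\,Q\in\cC^1(I_\rho;B_{\rho,3,\sigma}),\qquad f\in\cC^2\big(I_\rho;B_{\rho,\frac72}(\bT^2)\big),\label{reg}\\
\|u(t)\|_{\rho,3,\sigma}+\|b(t)\|_{\rho,3,\sigma}<2R,\qquad\|f(t)\|_{\rho,\frac72}<2\eta_1,\label{bounds}\\
\|Q(t)\|_{\rho,3,\sigma}<C(R).\label{boundQ}
\end{gather}
It is unique in the following sense. Let $T'<a\rho_0$, and consider a solution on $[0,T']$ with the same datum and a pressure of zero mean. If, for some $\rho>0$, its components $(u,b,f)$ belong to $\cC^1([0,T'];Y^3_\rho)$ and its pressure takes values in $B_{\rho,3,\sigma}$, then it coincides with the solution above.
\end{thm}

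This contains \cite[Theorem 1.13]{Pie}, with $\sigma_0=\frac14$ and any $\rho_0\le1$. Indeed $\|f\|_{\rho,\frac52}\le\|f\|_{\rho,\frac72}$, and the solutions considered in \cite{Pie} lie in our uniqueness class once the radius is reduced. As in \cite{Pie}, the parameter $\sigma$ is fixed before $a$ is chosen; Remark \ref{rmk-sigma} shows that $a$ has to depend on it.

\subsubsection*{Strategy of the proof}
Section \ref{sec-sketch} eliminates the pressure and writes the problem as $\p_tU=F(U)$. The lifting is estimated in Section \ref{sec-lift}. In Section \ref{sec-pressure} we bound the projector and deduce that $F$ loses only one derivative in the scale $Y^r_\rho$. The choice of the index $r+\frac12$ for the front matters here: it gives $\nabla\psi$ the regularity of $u$ and $b$, so that second derivatives of $\psi$ count as first derivatives of $U$. In Section \ref{sec-exist}, the lost derivative is recovered by integrating \eqref{cauchy} in time.

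\section{Scheme of the proof}\label{sec-sketch}

Let $\Pi$ be the orthogonal projector of $L^2(\Omega)^3$ onto $\nabla H^1(\Omega)$, a closed subspace by the Poincar\'e inequality. It is the projector of the \emph{whole} slab, and it encodes both transmission conditions. On the one hand, a function $Q\in H^1(\Omega^*)$ lies in $H^1(\Omega)$ if and only if $[Q]=0$. On the other hand, for $u\in H^1(\Omega^*)$ and $\chi\in H^1(\Omega)$,
\[
\int_\Omega u\cdot\nabla\chi=-\int_{\Omega^*}\chi\,\dv u-\int_\Gamma\chi\,[u_3]+\int_{\Gamma_+}\chi\,u_3-\int_{\Gamma_-}\chi\,u_3,
\]
so that \eqref{con-u} is equivalent to $\Pi u=0$.

Let $U\in Y^3_\rho$ have a small front. We shall see in Section \ref{sec-pressure} that $\Pi\cN\in B_{\rho,2,\sigma}$ and that $I+\Pi(M-I)$ is invertible on this space. We can thus define
\begin{equation}\label{defF}
G(U):=\big(I+\Pi(M-I)\big)^{-1}\Pi\cN,\qquad F(U):=\big(\cN-MG(U),\ \cK,\ u_3^+|_\Gamma\big).
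\end{equation}

\begin{lemma}\label{lem-reduction}
Let $U$ be as above.
\begin{enumerate}
\item[(i)] $G(U)$ is the only field $G\in B_{\rho,2,\sigma}\cap\nabla H^1(\Omega)$ such that $\Pi(\cN-MG)=0$.
\item[(ii)] If $U$ satisfies the constraints \eqref{con}, so does $F(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The equation defining $G(U)$ can be written $(I-\Pi)G=\Pi(\cN-MG)$. Its two sides are orthogonal, so it holds if and only if both vanish.

(ii) The first component of $F(U)$ satisfies \eqref{con-u} by (i). The second one is a curl, hence divergence-free. By \eqref{con-u} we have $\theta=u_3^\pm$ on $\p\Omega^\pm$. Therefore $u-\theta e_3$ and $b$ are both horizontal on $\p\Omega^\pm$, and $w:=J^{-1}(u-\theta e_3)\times b$ is vertical there. Hence $\cK_3=\p_1w_2-\p_2w_1=0$ on $\p\Omega^\pm$.
\end{proof}

Let $Q(U)\in H^1(\Omega)$ be the function of zero mean with gradient $G(U)$. If a $\cC^1$ curve $U(t)$ with small front satisfies \eqref{con}, then $\Pi\p_tu=0$. By (i), system \eqref{syst} with $\int_\Omega Q\,dx=0$ is then equivalent to
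\begin{equation}\label{ode}
\p_tU=F(U),\qquad Q=Q(U).
\end{equation}
We shall therefore look for a fixed point of the map
\begin{equation}\label{picard}
\Upsilon(U)(t):=U_0+\int_0^tF(U(s))\,ds,
\end{equation}
which preserves the closed linear constraints \eqref{con} by (ii).

\section{Analytic estimate of the lifting}\label{sec-lift}

\begin{prop}\label{prop-lift}
For every integer $r\ge1$, we have $\|Ef\|_{\rho,r,\sigma}\le C\|f\|_{\rho,r-\frac12}$.
\end{prop}

\begin{proof}
From $\varphi(s)=\frac12\int_{-1}^1e^{is\tau}d\tau$ we get $\|\varphi^{(j)}\|_{L^\infty}\le1$ and $\|\varphi^{(j)}\|^2_{L^2(\bR)}\le\pi$. Hence, uniformly in $j\in\bN$,
\[
\int_{-1}^1\big|\varphi^{(j)}(x_3|\xi|)\big|^2dx_3\le\min\Big(2,\frac\pi{|\xi|}\Big)\le\frac C{\langle\xi\rangle}.
\]
Let $\Phi:=\varphi(x_3|D|)f$ and $\mu(\xi):=2\pi\max(|\xi_1|,|\xi_2|)\ge|\xi|$. The Fourier coefficients of $\p^\gamma\Phi(\cdot,x_3)$ are bounded by $\mu(\xi)^{|\gamma|}\,|\varphi^{(\gamma_3)}(x_3|\xi|)|\,|\hat f(\xi)|$. For $|\alpha|=n$, Parseval's identity then yields
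\[
\|\p^\alpha\Phi\|_{H^r}^2\le C\sum_\xi\langle\xi\rangle^{2r-1}\mu(\xi)^{2n}|\hat f(\xi)|^2\le C\sum_{j=1,2}\|\p_j^nf\|^2_{H^{r-\frac12}(\bT^2)}.
\]
Since $\sum_k\sigma^k\le2$, we obtain $\|\Phi\|_{\rho,r,\sigma}\le C\|f\|_{\rho,r-\frac12}$. Finally $Ef=(1-x_3^2)\Phi$, and multiplication by $x_3$ is bounded on $B_{\rho,r,\sigma}$ because $|x_3w|^r_{n,k}\le C|w|^r_{n,k}+n|w|^r_{n-1,k}$.
\end{proof}

\section{Analytic estimates of the pressure}\label{sec-pressure}

\subsection{The flat projector}

\begin{prop}\label{prop-proj}
For every $r\in\bN$, we have $\|\Pi w\|_{\rho,r,\sigma}\le C\|w\|_{\rho,r,\sigma}$.
\end{prop}

\begin{proof}
Let $G:=\Pi w$. Horizontal translations are unitary and preserve $\nabla H^1(\Omega)$, so they commute with $\Pi$. Taking difference quotients, we find
\begin{equation}\label{tang}
\p_jG=\Pi\,\p_jw,\qquad j=1,2.
\end{equation}
In $\Omega^*$, in the sense of distributions, $\nabla\times G=0$ and $\dv G=\dv w$. These relations give the normal derivative:
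\begin{equation}\label{norm}
\p_3G=\p_1(G_3,0,-G_1)+\p_2(0,G_3,-G_2)+(\dv w)\,e_3.
\end{equation}
If $\Pi$ is bounded on $H^r$, then \eqref{tang} and \eqref{norm} show that it is bounded on $H^{r+1}$. As it is bounded on $L^2$, it is bounded on every $H^r$. In particular $G\in H^\infty(\Omega^*)$.

Now \eqref{tang} gives the first inequality below, and \eqref{norm}, differentiated by $\p^\beta$ with $|\beta|=n-1$ and $\beta_3\le k$, gives the second:
\[
|G|^r_{n,0}\le C|w|^r_{n,0},\qquad |G|^r_{n,k+1}\le2|G|^r_{n,k}+3|w|^r_{n,k+1}.
\]
The sum $\Sigma_n(G):=\sum_k\sigma^k|G|^r_{n,k}$ is finite, because $|G|^r_{n,k}$ is constant for $k\ge n$. It satisfies
\[
\Sigma_n(G)\le2\sigma\,\Sigma_n(G)+C\,\Sigma_n(w).
\]
Since $2\sigma\le\frac12$, we get $\Sigma_n(G)\le C\,\Sigma_n(w)$. It remains to multiply by $\rho^n/n!$ and to sum.
\end{proof}

\subsection{The pressure and the map \texorpdfstring{$F$}{F}}

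Given $L,\eta_0>0$, consider the open convex set
\[
\cO_\rho:=\big\{U\in Y^3_\rho\ :\ \|U\|_{Y^3_\rho}<L,\ \|f\|_{\rho,\frac72}<\eta_0\big\}.
\]

\begin{prop}\label{prop-F}
There are a numerical constant $\eta_0\in(0,1]$ and, for each $L>0$, a constant $K=K(L)$ such that the definitions \eqref{defF} make sense on $\cO_\rho$, and:
\begin{enumerate}
\item[(i)] the map $Q:\cO_\rho\to B_{\rho,3,\sigma}$ is of class $\cC^1$, and $\|Q(U)\|_{\rho,3,\sigma}<K$;
\item[(ii)] $F(0)=0$, and for all $U,\uU\in\cO_\rho\cap Y^4_\rho$,
\begin{equation}\label{lip}
\|F(U)-F(\uU)\|_{Y^3_\rho}\le K\Big(\|U-\uU\|_{Y^4_\rho}+\|\uU\|_{Y^4_\rho}\,\|U-\uU\|_{Y^3_\rho}\Big).
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Call a map from $\cO_\rho$ to a Banach space \emph{controlled} if it is $\cC^1$ and if it is bounded, together with its differential, in terms of $L$ only. Such a map is Lipschitz, since $\cO_\rho$ is convex. Sums and products of controlled maps are controlled, whether the product is that of \eqref{prod} or that of operators. If $\cT$ is a controlled operator-valued map with $\|\cT\|\le\frac12$, then $(I+\cT)^{-1}=\sum_m(-\cT)^m$ is controlled too. Indeed, its norm is at most $2$ and its differential is $-(I+\cT)^{-1}\,d\cT\,(I+\cT)^{-1}$.

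\smallskip\noindent
\textbf{Step 1: the coefficients.} The linear map $z(U):=(u,b,\nabla\psi,\theta)$ satisfies, by Proposition \ref{prop-lift} and \eqref{trace},
\begin{equation}\label{z}
\|z(U)\|_{\rho,r,\sigma}\le C\|U\|_{Y^r_\rho},\qquad r=3,4.
\end{equation}
Moreover $\|\nabla\psi\|_{\rho,3,\sigma}\le C\eta_0$ on $\cO_\rho$. For $\eta_0$ small, we thus have $J\ge\frac12$ by the Sobolev embedding, and multiplication by $\p_3\psi$ has norm at most $\frac12$ on $B_{\rho,3,\sigma}$. As $\|1\|_{\rho,3,\sigma}\le2$, the function $1/J$ is controlled in $B_{\rho,3,\sigma}$, with norm at most $4$. The nonzero entries of $M-I$ are $\p_3\psi$, $-\p_1\psi$, $-\p_2\psi$ and $\big((\p_1\psi)^2+(\p_2\psi)^2-\p_3\psi\big)/J$. Hence $M$ is controlled and $\|M-I\|_{\rho,3,\sigma}\le C\eta_0$.

\smallskip\noindent
\textbf{Step 2: the inverse.} Let $r\in\{2,3\}$. By Proposition \ref{prop-proj} and \eqref{prod}, the operator $\Pi(M-I)$ has norm at most $C\eta_0$ on $B_{\rho,r,\sigma}$. We fix $\eta_0$ so that this is at most $\frac12$. Then $(I+\Pi(M-I))^{-1}$ is controlled in $\cL(B_{\rho,r,\sigma})$. Being given by a Neumann series, its action does not depend on $r$ or $\rho$.

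\smallskip\noindent
\textbf{Step 3: proof of (ii).} By \eqref{NK}, both $\cN$ and $\cK$ have the form $\sum_kP_k(z,1/J)\,\p_kz$, where $z=z(U)$ and the $P_k$ are fixed matrices of polynomials. By Step 1 and \eqref{z}, the operator
\[
W\mapsto\sum_kP_k\big(z(U),1/J\big)\,\p_kz(W)
\]
is a controlled function of $U$ in $\cL(Y^{r+1}_\rho,B_{\rho,r,\sigma})$, for $r=2,3$. By \eqref{trace}, the map $U\mapsto u_3^+|_\Gamma$ is bounded from $Y^4_\rho$ to $B_{\rho,\frac72}(\bT^2)$. Inserting these facts and Step 2 in \eqref{defF}, we obtain
\[
G(U)=\cG(U)\,U\quad\text{on }\cO_\rho,\qquad F(U)=\cA(U)\,U\quad\text{on }\cO_\rho\cap Y^4_\rho,
\]
where $\cG$ is controlled in $\cL(Y^3_\rho,B_{\rho,2,\sigma})$ and $\cA$ is controlled in $\cL(Y^4_\rho,Y^3_\rho)$. Now (ii) follows from
\[
F(U)-F(\uU)=\cA(U)(U-\uU)+\big(\cA(U)-\cA(\uU)\big)\uU.
\]

\smallskip\noindent
\textbf{Step 4: proof of (i).} By Step 3, $\nabla Q(U)=\cG(U)U$ is controlled in $B_{\rho,2,\sigma}$. If $Q\in H^1(\Omega)$ has zero mean, then $|Q|^3_{0,k}\le C|\nabla Q|^2_{0,k}$ by the Poincar\'e inequality, while $|Q|^3_{n,k}\le|\nabla Q|^2_{n-1,k}+|\nabla Q|^2_{n,k}$ for $n\ge1$. Therefore $\|Q\|_{\rho,3,\sigma}\le C\|\nabla Q\|_{\rho,2,\sigma}$, and $Q(U)$ is controlled in $B_{\rho,3,\sigma}$.
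\end{proof}

\section{Existence and uniqueness of analytic solutions}\label{sec-exist}

\subsection{A preliminary estimate}\label{sec-prelim}

For $a>0$, set $T:=a\rho_0$, $\rho(t):=\rho_0-t/a$ and $\varepsilon:=4a/\sigma$. Thus $t\in I_\rho$ means $\rho<\rho(t)$. Let $\cC_a$ be the set of functions on $[0,T)$ that belong to $\cC(I_\rho;Y^3_\rho)$ for every $\rho\in(0,\rho_0)$. They also belong to $\cC(I_\rho;Y^4_\rho)$ by Lemma \ref{lem-spaces}, because a compact subset of $I_\rho$ lies in $I_{\rho'}$ for some $\rho'>\rho$. We define
\[
\nt{U}:=\max\Big\{\sup_{0\le t<T}\|U(t)\|_{Y^3_{\rho(t)}},\ \frac1\varepsilon\int_0^T\|U(t)\|_{Y^4_{\rho(t)}}\,dt\Big\},\qquad \bE_a:=\big\{U\in\cC_a\ :\ \nt{U}<\infty\big\}.
\]
The integrand is measurable, as a series of nonnegative continuous functions. The space $\bE_a$ is complete: a Cauchy sequence converges in $Y^3_\rho$ uniformly on each $I_\rho$, and then in $\bE_a$ by Fatou's lemma.

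\begin{lemma}\label{lem-time}
Let $W_0\in Y^3_{\rho_0}$, $h\in\cC_a$ and $W(t):=W_0+\int_0^th(s)\,ds$. Then
\[
\nt{W}\le\|W_0\|_{Y^3_{\rho_0}}+\int_0^T\|h(s)\|_{Y^3_{\rho(s)}}\,ds.
\]
\end{lemma}

\begin{proof}
For $r=3,4$, the triangle inequality in $Y^r_\rho$ and monotone convergence as $\rho\uparrow\rho(t)$ give
\[
\|W(t)\|_{Y^r_{\rho(t)}}\le\|W_0\|_{Y^r_{\rho(t)}}+\int_0^t\|h(s)\|_{Y^r_{\rho(t)}}\,ds.
\]
For $r=3$, we conclude by $\rho(t)\le\rho(s)$. For $r=4$, we integrate in $t$ and exchange the integrals. By \eqref{cauchy},
\[
\int_s^T\|h(s)\|_{Y^4_{\rho(t)}}\,dt=a\int_0^{\rho(s)}\|h(s)\|_{Y^4_\lambda}\,d\lambda\le\varepsilon\,\|h(s)\|_{Y^3_{\rho(s)}},
\]
and the same bound with $s=0$ holds for $W_0$.
\end{proof}

\subsection{Invariant subset and contraction of \texorpdfstring{$\Upsilon$}{Upsilon}}

With $\eta_0$ and $K=K(L)$ given by Proposition \ref{prop-F}, we choose
\[
\eta_1:=\frac{\eta_0}2,\qquad L:=2R+\eta_1,\qquad\delta:=\min(R,\eta_1)\le\frac12,\qquad\varepsilon:=\frac\delta{K(1+L)}.
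\]
This means that $a=c(R)\,\sigma$ with $c(R):=\varepsilon/4$. View $U_0$ as a constant function of time, so that $\nt{U_0}<R+\eta_1$ by Lemma \ref{lem-time}. The set
\[
\bB:=\big\{U\in\bE_a\ :\ \nt{U-U_0}\le\delta,\ \text{and $U(t)$ satisfies \eqref{con} for all $t$}\big\}
\]
is closed and contains $U_0$. Every $U\in\bB$ satisfies $\nt{U}<L$, and the bounds \eqref{bounds} for all $\rho\le\rho(t)$. Hence $U(t)\in\cO_\rho$ for $\rho\le\rho(t)$, and $F(U)\in\cC_a$ by \eqref{lip}.

Let $U,\uU\in\bB$. For almost every $t$, both $U(t)$ and $\uU(t)$ lie in $Y^4_{\rho(t)}$, so \eqref{lip} applies with $\rho=\rho(t)$. Combining it with Lemma \ref{lem-time}, first for the pair $(U,0)$ and then for the pair $(U,\uU)$, we get
\[
\nt{\Upsilon(U)-U_0}\le K\varepsilon L\le\delta,\qquad
\nt{\Upsilon(U)-\Upsilon(\uU)}\le K\varepsilon(1+L)\,\nt{U-\uU}\le\tfrac12\,\nt{U-\uU}.
\]
By Lemma \ref{lem-reduction}, $\Upsilon(U)$ satisfies \eqref{con}. Thus $\Upsilon$ is a contraction of $\bB$, and it has a fixed point $U$.

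Since $\p_tU=F(U)\in\cC_a$, we have $U\in\cC^1(I_\rho;Y^4_\rho)$ for all $\rho<\rho_0$. Then $\p_tf=u_3^+|_\Gamma$ lies in $\cC^1(I_\rho;B_{\rho,\frac72}(\bT^2))$ by \eqref{trace}. By Proposition \ref{prop-F}(i), the pressure $Q:=Q(U)$ lies in $\cC^1(I_\rho;B_{\rho,3,\sigma})$ and satisfies \eqref{boundQ} with $C(R):=K$. We have found a solution of \eqref{ode}, hence of \eqref{syst}, \eqref{con}, with the properties \eqref{reg}--\eqref{boundQ}.

\subsection{Uniqueness}

Let $(\uU,\underline Q)$ be a second solution on $[0,T']$, as in Theorem \ref{main}. Choose $\rho<\rho(T')$ so small that $U$ and $\uU$ belong to $\cC^1([0,T'];Y^4_\rho)$ and $\underline Q$ takes values in $B_{\rho,3,\sigma}$. Let $[0,t_*]$ be the largest interval on which $U=\uU$, and suppose that $t_*<T'$. The set $\cO_\rho$ is open and contains $U(t_*)$. Both curves therefore stay in $\cO_\rho$, and solve \eqref{ode}, on $[t_*,t_*+a'\rho]$ for all small $a'>0$.

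We apply Paragraph \ref{sec-prelim} with initial time $t_*$ and with $(\rho,a')$ in place of $(\rho_0,a)$. The corresponding norm of $U-\uU$ is finite, and Lemma \ref{lem-time} and \eqref{lip} give
\[
\nt{U-\uU}\le Ka'\Big(\frac4\sigma+\rho\max_{[0,T']}\|\uU\|_{Y^4_\rho}\Big)\nt{U-\uU}.
\]
For $a'$ small this forces $U=\uU$ beyond $t_*$, a contradiction. So $U=\uU$ on $[0,T']$, and $\underline Q=Q$ by \eqref{ode}. This completes the proof of Theorem \ref{main}. \qed

\section{Conclusion and perspectives}

The proof used the smallness of the front only to invert $J$ and $I+\Pi(M-I)$, and the threshold $\sigma\le\frac14$ comes from the absorption in Proposition \ref{prop-proj}. The radius $\rho_0$ did not have to be small. The only constant of Theorem \ref{main} that depends on $\sigma$ is $a$, and the following example shows that this dependence cannot be removed.

\begin{rmk}\label{rmk-sigma}
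Let $\phi:=\sin(2\pi x_1)\sin(2\pi x_3)$. The field $(u_1,u_3):=(\p_3\phi,-\p_1\phi)$ is a steady planar Euler flow, tangent to $\Gamma$ and $\Gamma_\pm$. Let $Z(t,x_1,x_3)$ be transported by this flow, with $Z|_{t=0}=x_3$. Taking $u_2:=m^{-3}\cos(mZ)$, $b:=0$ and $f:=0$, we get a solution of \eqref{syst}, \eqref{con} which is real-analytic on $\bR\times\overline\Omega$, hence in the uniqueness class. For $\sigma=1/m$, its datum is bounded in $Y^3_{\rho_0}$ uniformly in $m\ge4$, since $|u_2(0)|^3_{n,k}$ is at most $Cm^n$ and vanishes for $k<n$. Now fix a small $t>0$. Then $\p_1Z\not\equiv0$, the gradient of $Z$ does not vanish, and $\p_1^4u_2=m(\p_1Z)^4\cos(mZ)+O(1)$. For any fixed $\rho>0$, it follows that $\|u(t)\|_{\rho,3,\sigma}\ge\rho\|\p_1^4u_2(t)\|_{L^2}\to\infty$ as $m\to\infty$. A bound of the form \eqref{bounds} is thus impossible with $a$ independent of $\sigma$.
\end{rmk}

The lifespan obtained here depends on analytic norms of the datum, as in \cite{Pie}. Pierre proposes to reach Sobolev solutions by analytic approximation, which would require, under a stability condition, a lifespan controlled by Sobolev norms alone. Kukavica and O\.za\'nski \cite{KO} have carried out such a program for the Euler equations in a fixed domain. We do not address this question for current-vortex sheets.

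\begin{thebibliography}{CMST12}

\bibitem[BG77]{BG}
M.~S. Baouendi and C.~Goulaouic.
Remarks on the abstract form of nonlinear Cauchy-Kovalevsky theorems.
\emph{Comm. Partial Differential Equations}, 2:1151--1162, 1977.

\bibitem[BMV22]{BMV}
M.~Berti, A.~Maspero, and P.~Ventura.
On the analyticity of the Dirichlet-Neumann operator and Stokes waves.
\emph{Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl.}, 33:611--650, 2022.

\bibitem[CMST12]{CMST}
J.-F. Coulombel, A.~Morando, P.~Secchi, and P.~Trebeschi.
A priori estimates for 3D incompressible current-vortex sheets.
\emph{Comm. Math. Phys.}, 311:247--275, 2012.

\bibitem[GN21]{GN}
E.~Grenier and T.~T. Nguyen.
Generator functions and their applications.
\emph{Proc. Amer. Math. Soc. Ser. B}, 8:245--251, 2021.

\bibitem[KO25]{KO}
I.~Kukavica and W.~S. O\.za\'nski.
The analytic method of constructing local-in-time solutions of the incompressible Euler equations in Sobolev spaces.
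arXiv:2511.01117.

\bibitem[KOS23]{KOS}
I.~Kukavica, W.~S. O\.za\'nski, and M.~Sammartino.
The inviscid inflow-outflow problem via analyticity.
arXiv:2310.20439.

\bibitem[KTX26]{KTX}
I.~Kukavica, A.~Tuffaha, and Q.~Xu.
Euler immersion.
arXiv:2606.06654.

\bibitem[LX23]{LX}
S.~Liu and Z.~Xin.
Local well-posedness of the incompressible current-vortex sheet problems.
arXiv:2309.03534.

\bibitem[NR01]{NR}
D.~P. Nicholls and F.~Reitich.
A new approach to analyticity of Dirichlet-Neumann operators.
\emph{Proc. Roy. Soc. Edinburgh Sect. A}, 131:1411--1433, 2001.

\bibitem[Pie16]{Pie}
O.~Pierre.
Analytic current-vortex sheets in incompressible magnetohydrodynamics.
arXiv:1603.05114.

\bibitem[SC98]{SC}
M.~Sammartino and R.~E. Caflisch.
Zero viscosity limit for analytic solutions of the Navier-Stokes equation on a half-space. I. Existence for Euler and Prandtl equations.
\emph{Comm. Math. Phys.}, 192:433--461, 1998.

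\bibitem[Sed94]{Sed}
V.~I. Sedenko.
Solvability of initial-boundary value problems for the Euler equations of flows of an ideal incompressible nonhomogeneous fluid and an ideal barotropic fluid bounded by free surfaces.
\emph{Mat. Sb.}, 185(11):57--78, 1994.

\bibitem[SSBF81]{SSBF}
C.~Sulem, P.-L. Sulem, C.~Bardos, and U.~Frisch.
Finite time analyticity for the two and three dimensional Kelvin-Helmholtz instability.
\emph{Comm. Math. Phys.}, 80:485--516, 1981.

\bibitem[SWZ18]{SWZ}
Y.~Sun, W.~Wang, and Z.~Zhang.
Nonlinear stability of the current-vortex sheet to the incompressible MHD equations.
\emph{Comm. Pure Appl. Math.}, 71:356--403, 2018.

\end{thebibliography}

\end{document}
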